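\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{Morse homology for the heat flow\\ via forward limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\HM}{\mathrm{HM}}
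\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weber's theorem that counting heat flow lines between perturbed closed geodesics defines a chain complex whose homology is independent of the auxiliary choices. We filter the loop space by the Morse index of the critical point to which a loop converges. The local stable manifold theorem and excision show that this filtration is cellular, and its cellular complex is the heat flow complex.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed Riemannian manifold $M$ and write $S^1=\R/\Z$. We use the space $\Ll M=C^\infty(S^1,M)$ of smooth loops and the Hilbert manifold $\Lambda M=W^{1,2}(S^1,M)$. A perturbation $\Vv:\Ll M\to\R$, in the sense of section~\ref{sec:pert}, determines the action
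$$
  \Ss_\Vv(x)=\frac12\int_0^1|\dot x(t)|^2\,dt-\Vv(x).
$$
The basic example is $\Vv(x)=\int_0^1V(t,x(t))\,dt$ for a potential $V\in C^\infty(S^1\times M)$, and we denote this perturbation again by $V$. The negative $L^2$ gradient equation of $\Ss_\Vv$ is the {\bf heat equation}
\begin{equation}\label{eq:heat}
  \p_su-\nabla_t\p_tu-\grad\Vv(u)=0 .
\end{equation}
With $u_s=u(s,\cdot)$ its linearization is
$$
  \Dd_u=\nabla_s+A_{u_s},\qquad
  A_x\xi=-\nabla_t\nabla_t\xi-R(\xi,\dot x)\dot x-\Hh_\Vv(x)\xi ,
$$
where $R$ is the curvature tensor and $\Hh_\Vv=\nabla\grad\Vv$ is the covariant Hessian.

Let $\Pp^a(\Vv)$ be the set of critical points of action at most $a$. A critical point $x$ is nondegenerate if $A_x$ is injective. Its {\bf Morse index} $\ind(x)$ is the dimension of the negative eigenspace $E^u_x$ of $A_x$. The {\bf moduli space} $\Mm(x,y)$ consists of the smooth solutions $u:\R\times S^1\to M$ of~\eqref{eq:heat} such that $(u_s,\p_su_s)$ converges in $C^1(S^1)$ to $(x,0)$ as $s\to-\infty$ and to $(y,0)$ as $s\to+\infty$.

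Fix $p\ge2$. Let $\Ww^{1,p}_u$ be the completion of the compactly supported smooth vector fields along $u$ in the norm $\Norm{\xi}_p+\Norm{\nabla_s\xi}_p+\Norm{\nabla_t\nabla_t\xi}_p$. We call $\Ss_\Vv$ {\bf Morse--Smale below level \boldmath$a$} if the elements of $\Pp^a(\Vv)$ are nondegenerate and $\Dd_u:\Ww^{1,p}_u\to L^p$ is onto for all $x,y\in\Pp^a(\Vv)$ and $u\in\Mm(x,y)$. In this situation let $\nu$ be a choice of orientations $\langle x\rangle$ of the spaces $E^u_x$. It assigns a sign $n_u$ to every flow line of index difference one; see definition~\ref{def:sign}. The {\bf heat flow complex} is
\begin{equation}\label{eq:complex}
  \CM^a_*=\bigoplus_{x\in\Pp^a(\Vv)}\Z\langle x\rangle,\qquad
  \p\langle x\rangle=\sum_{\ind(y)=\ind(x)-1}\;\sum_{[u]\in\Mm(x,y)/\R}n_u\langle y\rangle .
\end{equation}
If $\Ss_V$ is only Morse, one adds a regular perturbation $v$, as explained below, and writes $\p(V,a,\nu,v)$ for the operator~\eqref{eq:complex} of $\Vv=V+v$.

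\begin{theorem}[{Weber~\cite[thm.~1.1]{W10}}]\label{thm:main}
Suppose $V\in C^\infty(S^1\times M)$, the action $\Ss_V$ is Morse, and $a$ is a regular value. For every choice of orientations $\nu$ and every regular perturbation $v$, the operator $\p=\p(V,a,\nu,v)$ is well defined and $\p\circ\p=0$. Up to isomorphism, the homology $\HM^a_*(\Ll M,\Ss_V)=\ker\p/\im\p$ depends neither on $\nu$ nor on $v$.
\end{theorem}

The proof in~\cite{W10} develops Fredholm and compactness theory for the moduli spaces. It then identifies~\eqref{eq:complex} with the Floer complex of $T^*M$ by the adiabatic limit theorem of Salamon and Weber~\cite{SW}, and appeals to gluing and continuation in Floer theory. The closest earlier work is Weber's second proof~\cite{W17}, which also identifies the homology with singular homology. It builds a cellular filtration from Conley pairs and their preimages under the semiflow. The homology of each pair is computed from a stable foliation, which rests on a backward $\lambda$-lemma~\cite{W14}; an alternative for this step, through Rybakowski's Conley index theory, is mentioned there. Backward unique continuation and a forward $\lambda$-lemma enter as well.

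We use instead the sets
\begin{equation}\label{eq:filtration}
  F_k=\{\gamma\in\Lambda M\mid \Ss_\Vv(\gamma)\le a,\ \ind(\omega(\gamma))\le k\},
\end{equation}
where $\omega(\gamma)$ is the forward limit of $\gamma$ under the heat flow. Near a critical point of index $k$, the set $F_{k-1}$ turns out to be exactly the complement of the local stable manifold. So the local pair to be understood is a ball relative to the complement of a linear subspace of codimension $k$. We need no Conley pairs, foliations, $\lambda$-lemmas or unique continuation, and no Fredholm theory, gluing or Floer homology.

The ingredients have a long history. The partition by limit points goes back to Thom~\cite{Thom}, and open unions of stable strata are familiar from Atiyah and Bott~\cite{AB}. Realizing the Morse complex as a cellular complex is the method of Milnor~\cite{Milnor} and of Abbondandolo and Majer~\cite{AM}; see also~\cite{Sal}. The idea of producing open sets as preimages under the semiflow appears in~\cite{W10,W17}. Our contribution is the observation that for~\eqref{eq:filtration} the method needs only the forward flow and the local invariant manifolds.

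\subsection{Perturbations}\label{sec:pert}

A {\bf perturbation} is a smooth function $\Vv:\Ll M\to\R$ with a smooth $L^2$ gradient which satisfies the following conditions.
\begin{description}
\item[(P1)] The quantities $|\Vv(x)|$ and $\Norm{\grad\Vv(x)}_\infty$, and the operator norm of $\Hh_\Vv(x)$ on $L^2$, are bounded uniformly in $x$.
\item[(P2)] For all $k,\ell\ge0$ there is a polynomial which, along every smooth path $s\mapsto u_s$, bounds $\|\nabla_t^\ell\nabla_s^k\grad\Vv(u)\|_{L^\infty(S^1)}$ in terms of the norms $\|\nabla_t^j\nabla_s^iu\|_{L^\infty(S^1)}$ with $i\le k$, $j\le\ell$ and $i+j\ge1$.
\end{description}
These are weakened forms of the axioms (V0), (V1) and (V3) of~\cite{W10}. They hold for potentials and are preserved under sums.

Let $V$ and $a$ be as in theorem~\ref{thm:main}. We call a perturbation $v$ {\bf admissible} if the following holds for some $\eps>0$.
\begin{description}
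\item[(A1)] $\sup|v|\le\eps$, and $\Ss_V$ has no critical value in $(a-4\eps,a+4\eps)$.
\item[(A2)] $v$ vanishes near the critical points of $\Ss_V$, and $\Norm{\grad v}_2<\Norm{\grad\Ss_V}_2$ at all other smooth loops in $\{\Ss_V<a+4\eps\}$.
\end{description}
We call $v$ {\bf regular} if, in addition, $\Ss_{V+v}$ is Morse--Smale below level $a$.

\begin{remark}
The set $\Oo^a$ of~\cite[sec.~6.2]{W10} consists of perturbations supported away from a neighborhood $U$ of the critical points, with $|v|\le\delta^a/2$ and $\Norm{\grad v}_2\le\kappa^a/2$. Here $2\delta^a$ is at most the distance from $a$ to the critical values, and $\kappa^a>0$ is a lower bound for $\Norm{\grad\Ss_V}_2$ on $\{\Ss_V<a+2\delta^a\}\setminus U$. So (A1) and (A2) hold with $\eps=\delta^a/2$, and theorem~\ref{thm:main} covers every $v$ in the set $\Oo^a_{reg}$ of~\cite{W10}. Genericity of regular perturbations is a separate theorem of~\cite{W10}, which we neither use nor reprove.
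\end{remark}

\subsection{Main results}

Theorem~\ref{thm:main} follows from two statements. For the perturbations of~\cite{W10} both are known, see~\cite{W17} and~\cite[sec.~6.2]{W10}, respectively. What is new is the proof of the first.

\begin{theorem}[Cellular complex]\label{thm:cell}
Let $\Vv$ be a perturbation and $a$ a regular value of $\Ss_\Vv$. Assume $\Ss_\Vv$ is Morse--Smale below level $a$. Then, for every $\nu$, the sums in~\eqref{eq:complex} are finite and $(\CM^a_*,\p)$ is a chain complex with homology isomorphic to $\Ho_*(\{\Ss_\Vv\le a\})$.
\end{theorem}

\begin{proposition}[Sublevel sets]\label{prop:sublevel}
Let $V$ and $a$ be as in theorem~\ref{thm:main} and let $v$ be admissible. Then $a$ is a regular value of $\Ss_{V+v}$, we have $\Pp^a(V+v)=\Pp^a(V)$ with the same Hessians, and $\Ho_*(\{\Ss_{V+v}\le a\})\cong\Ho_*(\{\Ss_V\le a\})$.
\end{proposition}

\subsection{Overview}

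Section~\ref{sec:heat} constructs the heat semiflow from the textbook existence theorem for semilinear parabolic equations. Section~\ref{sec:local} constructs the local stable and unstable manifolds and turns surjectivity of $\Dd_u$ into transversality. These two sections are standard in nature and are included so that no result of~\cite{SW,W10,W14,W17} is needed. The main argument is in section~\ref{sec:homology}.

\begin{notation}
Sublevel sets are taken in $\Lambda M$, and $\Ho_*$ is singular homology with integer coefficients. We write $\Ss=\Ss_\Vv$ when $\Vv$ is fixed. An orientation of the zero vector space is a sign.
\end{notation}

\section{Solutions of the heat equation}\label{sec:heat}

\subsection{The semiflow}

Fix a perturbation $\Vv$ and an isometric embedding $M\subset\R^d$. Let $\pi:\Nn\to M$ be the nearest point projection of an open tubular neighborhood, so small that each derivative of $\pi$ is bounded.

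\begin{lemma}[Extension]\label{le:ext}
For every $m\ge0$ the map $G(\gamma)=\grad\Vv(\pi\circ\gamma)$ extends to a smooth map $C^m(S^1,\Nn)\to C^m(S^1,\R^d)$. The action extends continuously to $\Lambda M$.
\end{lemma}

\begin{proof}
Apply (P2) at $s=0$ to $u_s=\pi(\gamma+s\xi)$, where $\gamma,\xi$ are smooth and $\Norm{\xi}_{C^m}\le1$. Converting covariant into ordinary derivatives by the second fundamental form, we obtain a bound for $\|d^kG(\gamma)(\xi,\dots,\xi)\|_{C^m}$ in terms of $k$, $m$ and $\Norm{\gamma}_{C^m}$. By polarization $d^kG(\gamma)$ is a bounded multilinear map on $C^m$. By the bound for $k+1$ it is locally Lipschitz in $\gamma$. Hence $G$ extends by density, together with all its derivatives. By (P1) the function $\Vv\circ\pi$ is locally Lipschitz in the $C^0$ norm, so it extends too.
\end{proof}

We use the following result from Henry's book~\cite[thms.~3.3.3, 3.3.4, 3.4.1, 3.4.4, cor.~3.4.6]{Henry}.

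\begin{theorem}[Semilinear equations]\label{thm:henry}
Let $L\ge1$ be a self-adjoint operator on a Hilbert space $Y$. Let $0\le\alpha<1$, let $\Omega$ be open in $Y^\alpha=\operatorname{dom}L^\alpha$, and let $g:\Omega\to Y$ be smooth and bounded on bounded sets. For each $\gamma\in\Omega$ the equation
\begin{equation}\label{eq:duhamel}
  u(s)=e^{-sL}\gamma+\int_0^se^{-(s-\sigma)L}g(u(\sigma))\,d\sigma
\end{equation}
has a unique maximal continuous solution $u:[0,T)\to\Omega$, and $u'+Lu=g(u)$ for $s>0$. The map $(s,\gamma)\mapsto u(s)\in Y^\alpha$ has relatively open domain, is continuous, and is smooth for $s>0$. Its directional derivatives in $\gamma$ are the continuous solutions of the linearization of~\eqref{eq:duhamel}. If $u$ stays in a closed bounded subset of $Y^\alpha$ contained in $\Omega$, then $T=\infty$.
\end{theorem}

\begin{proposition}[Semiflow]\label{prop:flow}
There is a continuous semiflow $\varphi$ on $\Lambda M$, defined for all $s\ge0$, with the following properties.
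\begin{enumerate}
\item[\rm(i)] The map $\varphi:(0,\infty)\times\Lambda M\to C^m(S^1,\R^d)$ is smooth for every $m$. Its trajectories solve~\eqref{eq:heat} for $s>0$, and every smooth solution of~\eqref{eq:heat} is a trajectory.
\item[\rm(ii)] $\frac{d}{ds}\Ss(\varphi_s\gamma)=-\Norm{\p_s\varphi_s\gamma}_2^2$ for $s>0$.
\item[\rm(iii)] The map $\varphi_1$ takes every sublevel set into a compact subset of $\Lambda M$.
\end{enumerate}
\end{proposition}

\begin{proof}
For maps into $M$, equation~\eqref{eq:heat} reads
\begin{equation}\label{eq:embedded}
  \p_su-\p_t^2u=f(u),\qquad f(\gamma):=G(\gamma)-d^2\pi(\gamma)(\dot\gamma,\dot\gamma).
\end{equation}
On $\Omega=W^{1,2}(S^1,\Nn)$ the map $g(\gamma)=\gamma+f(\gamma)$ is smooth with values in $L^1\subset W^{-3/4,2}$, and it is bounded on bounded sets. Apply theorem~\ref{thm:henry} with $Y=W^{-3/4,2}(S^1,\R^d)$, $L=1-\p_t^2$ and $\alpha=7/8$, so that $Y^\alpha=W^{1,2}$. This gives a local semiflow $\varphi$ on $\Omega$.

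For $s>0$ we have $\varphi=L^{-1}(g(\varphi)-\p_s\varphi)$. Since $L^{-1}:L^1\to C^1$ is bounded, $\varphi$ is smooth as a map into $C^1$. If it is smooth into $C^m$ with $m\ge1$, then $g(\varphi)-\p_s\varphi$ is smooth into $C^{m-1}$ by lemma~\ref{le:ext}. So $\varphi$ is smooth into $C^{m+1}$.

To see that $\Lambda M$ is invariant we argue as in~\cite{ES}. If $u$ solves~\eqref{eq:embedded}, then $w=u-\pi(u)$ is normal to $M$ at $\pi(u)$, whereas
$$
  \p_sw-\p_t^2w=G(u)-d\pi(u)f(u)
$$
is tangent. Hence $\frac{d}{ds}\Norm{w_s}_2^2=-2\Norm{\p_tw_s}_2^2\le0$, and $w_0=0$ implies $w=0$.

Now (ii) follows from~\eqref{eq:heat}. Sublevel sets are closed and bounded in $W^{1,2}$, so solutions starting in $\Lambda M$ exist for all $s\ge0$. Together with uniqueness this proves~(i). Finally $\|L^{15/16}e^{-sL}\|\le s^{-15/16}$, which is integrable near zero. By~\eqref{eq:duhamel} the image of a sublevel set under $\varphi_1$ is therefore bounded in $Y^{15/16}=W^{9/8,2}$. This space embeds compactly in $W^{1,2}$, which proves (iii).
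\end{proof}

\subsection{Linearization and asymptotic limits}

By (P1) the operator $A_x$ is a bounded symmetric perturbation of $-\nabla_t\nabla_t$. So it is self-adjoint and bounded below, with compact resolvent and form domain $T_x\Lambda M=W^{1,2}(S^1,x^*TM)$.

View a vector field $\xi$ along a smooth cylinder $u$ as a map into $\R^d$. Integrating the identity $\frac{d}{ds}\Norm{\xi_s}_{W^{1,2}}^2=2\langle\p_s\xi,\xi-\p_t^2\xi\rangle_{L^2}$ gives, for each interval $I$ of length one,
\begin{equation}\label{eq:trace}
  \sup_{s\in I}\Norm{\xi_s}_{W^{1,2}(S^1)}\le C\Norm{\xi}_{\Ww^{1,p}(I\times S^1)} .
\end{equation}
Here $C$ depends only on a $C^2$ bound for $u$ on $I\times S^1$. By density $s\mapsto\xi_s\in W^{1,2}$ is continuous whenever $\xi$ is locally of class $\Ww^{1,p}$.

\begin{lemma}[Linearization]\label{le:lin}
Let $u:\R\times S^1\to M$ be a smooth solution of~\eqref{eq:heat}. If $\xi$ is locally of class $\Ww^{1,p}$ and $\Dd_u\xi=0$ on $[s_0,s_1]\times S^1$, then $\xi_{s_1}=d\varphi_{s_1-s_0}(u_{s_0})\xi_{s_0}$. In particular $d\varphi_s(x)=e^{-sA_x}$ at a critical point $x$.
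\end{lemma}

\begin{proof}
The field $d\varphi_{s-s_0}(u_{s_0})\xi_{s_0}$ is continuous at $s_0$. For $s>s_0$ it is smooth and annihilated by $\Dd_u$, as one sees by differentiating~\eqref{eq:heat}. Its difference $\eta$ from $\xi$ vanishes at $s_0$ and satisfies $\frac{d}{ds}\Norm{\eta_s}_2^2=-2\langle\eta_s,A_{u_s}\eta_s\rangle\le C\Norm{\eta_s}_2^2$ almost everywhere. So $\eta=0$. For the last assertion take $\xi_s=e^{-sA_x}\xi_0$ with $\xi_0$ an eigenvector of $A_x$.
\end{proof}

A {\bf flow line} is a trajectory of $\varphi$ defined for all $s\in\R$.

\begin{lemma}[Limits]\label{le:limits}
Assume the elements of $\Pp^a(\Vv)$ are nondegenerate. Then $\Pp^a(\Vv)$ is finite, and every $\gamma\in\{\Ss\le a\}$ has a limit
$$
  \omega(\gamma)=\lim_{s\to\infty}\varphi_s\gamma\in\Pp^a(\Vv).
$$
The space $\Mm(x,y)$ consists of the flow lines which converge in $\Lambda M$ to $x$ and $y$ at the two ends. Each derivative of such a flow line is bounded.
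\end{lemma}

\begin{proof}
We refer to the three parts of proposition~\ref{prop:flow}. By (i) and (ii) the critical points are the fixed points of $\varphi_1$. So $\Pp^a(\Vv)$ is compact by (iii). It is discrete because $1-d\varphi_1(x)=1-e^{-A_x}$ is invertible. By (iii) the set of limit points of $\varphi_s\gamma$ is nonempty, compact and connected. It is forward invariant and $\Ss$ is constant on it, so it consists of critical points by (ii). Hence it is a single point. The remaining assertions follow from (i) and the identities $\p_s^ku_s=(\p_s^k\varphi)(1,u_{s-1})$.
\end{proof}

\section{Stable and unstable manifolds}\label{sec:local}

From here until the proof of theorem~\ref{thm:cell} is complete we assume its hypotheses.

\subsection{The local manifolds}

Fix $x\in\Pp^a(\Vv)$. Equip $E=T_x\Lambda M$ with the inner product $\langle|A_x|\cdot,\cdot\rangle_{L^2}$, whose norm is equivalent to the $W^{1,2}$ norm. Split $E=E^u_x\oplus E^s_x$ into the negative and positive spectral subspaces of $A_x$, with projections $P^u$ and $P^s$. Identify a neighborhood of $x$ with a neighborhood of $0\in E$ by the pointwise exponential map.

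Given a small $r>0$, a {\bf local orbit} is a sequence with $\gamma_{j+1}=\varphi_1\gamma_j$ and $\sup_j\Norm{\gamma_j}<r$. Define
\begin{align*}
  W^s_x&=\{\gamma_0\mid(\gamma_j)_{j\ge0}\text{ is a local orbit}\},\\
  W^u_x&=\{\gamma_0\mid(\gamma_j)_{j\le0}\text{ is a local orbit}\}.
\end{align*}
We take $r$ so small that the closed $r$-balls about the points of $\Pp^a(\Vv)$ are disjoint closed subsets of $\Lambda M$ contained in $\{\Ss<a\}$. Then $\omega=x$ on $W^s_x$. Note also that $\varphi_1W^s_x\subset W^s_x$. The next result is classical. We include Irwin's proof~\cite{Irwin}, which does not require $\varphi_1$ to be invertible.

\begin{proposition}[Local manifolds]\label{prop:local}
For small $r$ the following holds.
\begin{enumerate}
\item[\rm(i)] The sets $W^s_x$ and $W^u_x$ are $C^2$ graphs over open neighborhoods of zero in $E^s_x$ and $E^u_x$, tangent to these spaces at $x$. In both cases the local orbit is determined by $\gamma_0$ and is a $C^2$ function of it in the supremum norm.
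\item[\rm(ii)] If $\xi_{j+1}=d\varphi_1(\gamma_j)\xi_j$ is a bounded sequence along such a local orbit, then $\xi_0$ is tangent to $W^s_x$ or $W^u_x$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=P^s$ for sequences indexed by $j\ge0$, and $P=P^u$ for sequences indexed by $j\le0$. The map
$$
  \Psi(\gamma)=\bigl(P\gamma_0,\,(\gamma_{i+1}-\varphi_1\gamma_i)_i\bigr)\in PE\times\ell^\infty(E),
$$
where $i\ge0$ or $i<0$ respectively, is of class $C^2$ near $0\in\ell^\infty(E)$, because $d^3\varphi_1$ is bounded near $x$. Since $d\varphi_1(x)=e^{-A_x}$, the equation $d\Psi(0)\xi=(\zeta,\eta)$ has the unique bounded solution
$$
  \xi_j=e^{-jA_x}\zeta+\sum_{i<j}e^{(i+1-j)A_x}P^s\eta_i-\sum_{i\ge j}e^{(i+1-j)A_x}P^u\eta_i .
$$
The sums converge geometrically. So for small $r$ the map $\Psi$ is a diffeomorphism from the open $r$-ball onto an open set. The local orbits are the sequences $\Psi^{-1}(\zeta,0)$, and (i) follows. In (ii) we have $d\Psi(\gamma)\xi=(P\xi_0,0)$, so $\xi$ is tangent to this family of orbits.
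\end{proof}

Write $W^s_x$ as the graph of $h$ and set $q_x=P^u-h\circ P^s$. Then $(q_x,P^s)$ is a chart near $x$ whose derivative at $x$ is the identity. A {\bf box} is a neighborhood
$$
  N_x=\{\Norm{q_x}<\rho,\ \Norm{P^s}<\rho\}
$$
in this chart, with $\rho>0$ so small that
\begin{equation}\label{eq:box}
  N_x\cap W^s_x=N_x\cap q_x^{-1}(0),\qquad \varphi_1(N_x\cap W^s_x)\subset N_x\cap W^s_x .
\end{equation}
The inclusion holds for small $\rho$ because $e^{-A_x}$ has norm less than one on $E^s_x$.

Each $\gamma\in W^u_x$ determines, through its local orbit, a flow line $u^\gamma$ with $u^\gamma_0=\gamma$. Namely $u^\gamma_s=\varphi_{s-j}\gamma_j$ for any integer $j\le\min\{s,0\}$.

\begin{lemma}[Unstable disk]\label{le:disk}
The point $x$ has a compact disk neighborhood $D_x$ in $W^u_x$, with boundary $\Sigma_x$, such that the following holds. For $\gamma\in D_x$ the flow line $u^\gamma$ emanates from $x$. For $\gamma\in\Sigma_x$ the vector $\p_su^\gamma_0$ is tangent to $W^u_x$ and points strictly out of $D_x$. Every nonconstant flow line emanating from $x$ is a time shift of $u^\gamma$ for exactly one $\gamma\in\Sigma_x$.
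\end{lemma}

\begin{proof}
By proposition~\ref{prop:local} and continuity of $\varphi$ we have $\sup_{s\le1}\Norm{u^\gamma_s}\to0$ as $\gamma\to x$. So for $\gamma$ near $x$ and $s\le1$ the loop $u^\gamma_s$ lies in $W^u_x$, and the flow line it determines is $u^\gamma(s+\cdot,\cdot)$. Thus $s\mapsto u^\gamma_s$, $s\le1$, is an integral curve of the $C^1$ vector field
$$
  Z(\gamma)=\p_su^\gamma_0=(\p_s\varphi)(1,\gamma_{-1})
$$
on a neighborhood of $x$ in $W^u_x$. Its linearization at $x$ is $-A_xe^{-A_x}e^{A_x}=-A_x$ on $E^u_x$, which is positive definite. In the coordinate $\zeta=P^u\gamma$ we therefore have $\langle Z(\zeta),\zeta\rangle\ge c\Norm{\zeta}^2$ on a small closed ball $D_x$, with $c>0$. Every integral curve in $D_x\setminus\{x\}$ converges to $x$ in backward time, and its norm increases strictly until it reaches $\Sigma_x$. Finally, if $u$ emanates from $x$ and $s$ is very negative, then $(u_{s+j})_{j\le0}$ is a local orbit. So $u(s+\cdot,\cdot)=u^\gamma$ with $\gamma=u_s\in D_x$, and the last assertion follows.
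\end{proof}

\subsection{Transversality}

\begin{lemma}[Transversality]\label{le:trans}
For all $x,y\in\Pp^a(\Vv)$ and integers $T\ge1$, the map $\varphi_T:\Sigma_x\to\Lambda M$ is transverse to $W^s_y$. Consequently
\begin{equation}\label{eq:drop}
  \ind(\omega(\gamma))<\ind(x)\qquad\text{for all }\gamma\in D_x\setminus\{x\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\gamma\in\Sigma_x$ and $\varphi_T\gamma\in W^s_y$. Then $u=u^\gamma$ lies in $\Mm(x,y)$. Extend a given smooth vector field $\zeta_T$ along the loop $u_T$ to a compactly supported smooth vector field $\zeta$ along $u$. Since $\Dd_u$ is onto, there is $\xi\in\Ww^{1,p}_u$ with
$$
  \Dd_u\xi=\Dd_u\zeta\quad\text{for }s<T,\qquad \Dd_u\xi=0\quad\text{for }s>T .
$$
By~\eqref{eq:trace} the fields $\xi_s$ are bounded in $W^{1,2}$. Apply lemma~\ref{le:lin} and proposition~\ref{prop:local}~(ii) to $\zeta-\xi$ on $(-\infty,T]$ and to $\xi$ on $[T,\infty)$. This gives
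$$
  \zeta_T=d\varphi_T(\gamma)(\zeta_0-\xi_0)+\xi_T\in d\varphi_T(T_\gamma W^u_x)+T_{u_T}W^s_y .
$$
So the subspace on the right is dense in $T_{u_T}\Lambda M$. As the sum of a finite dimensional and a closed subspace it is closed, hence it is all of $T_{u_T}\Lambda M$. Now $T_\gamma W^u_x=\R\,\p_su_0\oplus T_\gamma\Sigma_x$. The vector $d\varphi_T\,\p_su_0=\p_su_T$ is tangent to $W^s_y$, because $\p_su$ is a bounded solution of the linearized equation. This proves transversality.

It suffices to prove~\eqref{eq:drop} for $\gamma\in\Sigma_x$. If $y=\omega(\gamma)$, then $\varphi_T\gamma\in W^s_y$ for large $T$. Hence $\ind(y)=\operatorname{codim}W^s_y\le\dim\Sigma_x=\ind(x)-1$.
\end{proof}

\begin{definition}[Characteristic sign]\label{def:sign}
Orient $D_x$ by $\langle x\rangle$. Let $\ind(x)=\ind(y)+1$ and represent a class in $\Mm(x,y)/\R$ by $u=u^\gamma$ with $\gamma\in\Sigma_x$. For large $T$ the map $d(q_y\circ\varphi_T):T_\gamma D_x\to E^u_y$ is onto with kernel $\R\,\p_su_0$. Set $n_u=+1$ if the resulting splitting
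$$
  T_\gamma D_x\cong\R\,\p_su_0\oplus E^u_y
$$
respects orientations, and $n_u=-1$ otherwise. Equivalently, $n_u$ is the local degree of $q_y\circ\varphi_T|_{\Sigma_x}$ at $\gamma$, where $\Sigma_x$ has the boundary orientation.
\end{definition}

The sign is independent of large $T$. Indeed, near $y$ the map induced by $d\varphi_1$ on the normal spaces of $W^s_y$ is close to $e^{-A_y}|_{E^u_y}$, which has positive determinant.

\begin{remark}[Sign conventions]
This is the usual rule, in the form given in~\cite[sec.~1.1]{W17}. In~\cite{W10} the signs are expressed through the coherent orientations of~\cite[sec.~11]{SW}. These orient the determinant line of an operator $D=\frac{d}{ds}+A(s)$, continuously in the path $A$, in terms of orientations of the negative eigenspaces $E^\pm$ of $A(\pm\infty)$. To compare the two, cut at a large time $T$. The operator $D$ is onto on both half lines, by perturbation from the constant case on the ends and by solving forward on $[-T,T]$. This gives an exact sequence
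$$
  0\to\ker D\to K^-\to W^{1,2}/K^+\to\operatorname{coker}D\to0 ,
$$
where $K^-$ is the kernel on $(-\infty,T]$ and $K^+$ consists of the initial values of the kernel on $[T,\infty)$. Spectral projection at times $-T$ and $T$ identifies the middle terms with $E^-$ and $E^+$. So the sequence orients $\det D$ continuously in $A$, and for $\Dd_u$ it yields definition~\ref{def:sign}. The paths with given Morse indices at the ends form a connected space. Hence the two conventions can differ only by a sign depending on these indices and on the component of the loop space. Such signs affect neither the identity $\p\circ\p=0$ nor the kernel and image of $\p$.
\end{remark}

\section{Heat flow homology}\label{sec:homology}

\subsection{The filtration by forward limits}

Let $X=\{\Ss\le a\}$ and let $\Pp_k$ be the set of critical points of index $k$ in $X$. By lemma~\ref{le:limits} the sets~\eqref{eq:filtration} form a finite filtration $\emptyset=F_{-1}\subset F_0\subset\dots\subset F_m=X$. Since $\omega\circ\varphi_s=\omega$, for $\gamma\in X$ and $s\ge0$ we have
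\begin{equation}\label{eq:invariant}
  \gamma\in F_k\quad\Longleftrightarrow\quad\varphi_s\gamma\in F_k .
\end{equation}
Moreover, \eqref{eq:drop} says that $D_x\setminus\{x\}\subset F_{k-1}$ for $x\in\Pp_k$.

\begin{lemma}[Openness]\label{le:open}
Each $F_k$ is open in $X$, and each $x\in\Pp_k$ has a neighborhood contained in $F_{k-1}\cup W^s_x$.
\end{lemma}

\begin{proof}
Assume by induction that $F_{k-1}$ is open, and let $x\in\Pp_k$. Suppose there are loops $\gamma^i\to x$ outside $F_{k-1}\cup W^s_x$. Choose a closed ball $B$ about $x$, of radius less than $r$, with $B\cap W^u_x\subset D_x$. Since $\gamma^i\notin W^s_x$, there is a first integer time $T_i+1$ at which the trajectory of $\gamma^i$ lies outside $B$. We have $T_i\to\infty$, because $x$ is a fixed point.

By proposition~\ref{prop:flow}~(iii) we may pass to a subsequence such that $\varphi_{T_i+j}\gamma^i$ converges to some $z_j\in B$ for every integer $j\le0$. The limits form a local orbit, so $z_0\in D_x$. Also $z_0\ne x$, since $\varphi_1z_0$ is not in the interior of $B$. Hence $z_0$ lies in the open set $F_{k-1}$, and so does $\varphi_{T_i}\gamma^i$ for large $i$. By~\eqref{eq:invariant} this contradicts $\gamma^i\notin F_{k-1}$.

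This proves the second assertion, and shows that the points of $\Pp_k$ are interior to $F_k$. So every $\gamma\in F_k$ is mapped into the interior of $F_k$ by some $\varphi_T$. By continuity and~\eqref{eq:invariant}, the point $\gamma$ is itself interior.
\end{proof}

Choose boxes $N_x\subset F_{k-1}\cup W^s_x$ for $x\in\Pp_k$, pairwise disjoint. Since $\omega=x$ on $W^s_x$, we have
\begin{equation}\label{eq:key}
  N_x\cap F_{k-1}=N_x\setminus W^s_x=N_x\setminus q_x^{-1}(0).
\end{equation}
Consider the open subset
$$
  U_k=F_{k-1}\cup\bigcup_{x\in\Pp_k}N_x
$$
of $F_k$. By~\eqref{eq:box} it satisfies $\varphi_1U_k\subset U_k$. So the sets $\varphi_T^{-1}U_k$, $T=1,2,\dots$, form an increasing open cover of $F_k$. Therefore
\begin{equation}\label{eq:absorb}
  K\subset F_k\text{ compact}\quad\Longrightarrow\quad\varphi_TK\subset U_k\text{ for all large integers }T.
\end{equation}

\begin{proposition}[The filtration is cellular]\label{prop:cellular}
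The group $\Ho_*(F_k,F_{k-1})$ is free and concentrated in degree $k$. The classes $[D_x]$ with $x\in\Pp_k$ form a basis.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it The assertion holds for the pair $(U_k,F_{k-1})$.}

By excision and~\eqref{eq:key},
\begin{equation}\label{eq:excision}
  \Ho_*(U_k,F_{k-1})\cong\bigoplus_{x\in\Pp_k}\Ho_*\bigl(N_x,N_x\setminus q_x^{-1}(0)\bigr)
  \cong\bigoplus_{x\in\Pp_k}\Ho_*(E^u_x,E^u_x\setminus\{0\}).
\end{equation}
The second isomorphism is induced by the maps $q_x$, each of which projects a product of two balls onto its first factor. The derivative of $q_x|_{D_x}$ at $x$ is the identity. So $[D_x]$ corresponds to the generator given by $\langle x\rangle$.

\smallskip\noindent
{\bf Step 2.} {\it The inclusion $\iota:(U_k,F_{k-1})\to(F_k,F_{k-1})$ induces an isomorphism.}

The semiflow is a homotopy from the identity of $(F_k,F_{k-1})$ to $\varphi_T$. Singular chains have compact support, so $\iota_*$ is onto by~\eqref{eq:absorb}. If $\iota_*c=0$, apply~\eqref{eq:absorb} to a bounding chain to obtain $(\varphi_T)_*c=0$ in $\Ho_*(U_k,F_{k-1})$. But $(\varphi_T)_*$ is the identity on this group. Indeed, the homotopy $\varphi_s|_{D_x}$, $0\le s\le T$, fixes $x$ and keeps all other points in $F_{k-1}$, so $(\varphi_T)_*[D_x]=[D_x]$. Hence $c=0$.
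\end{proof}

\subsection{The Morse complex}

\begin{proposition}[Boundary operator]\label{prop:boundary}
Let $x\in\Pp_{k+1}$. Then $\Mm(x,y)/\R$ is finite for every $y\in\Pp_k$, and the connecting homomorphism $\delta$ of the triple $(F_{k+1},F_k,F_{k-1})$ satisfies
$$
  \delta[D_x]=\sum_{y\in\Pp_k}\;\sum_{[u]\in\Mm(x,y)/\R}n_u\,[D_y].
$$
\end{proposition}

\begin{proof}
The sphere $\Sigma_x$ lies in $F_k$, and $\Gamma=\Sigma_x\setminus F_{k-1}$ is compact by lemma~\ref{le:open}. By lemma~\ref{le:disk} the map $\gamma\mapsto[u^\gamma]$ is a bijection from $\Gamma$ onto the union of the sets $\Mm(x,y)/\R$ with $y\in\Pp_k$. By~\eqref{eq:absorb} we have $\varphi_T\Sigma_x\subset U_k$ for large $T$. Let $\gamma\in\Gamma$ and $y=\omega(\gamma)$. Then $\varphi_T\gamma\in N_y$, and by~\eqref{eq:key} the set $\Gamma$ coincides near $\gamma$ with the zero set of $q_y\circ\varphi_T|_{\Sigma_x}$. By lemma~\ref{le:trans} this map is a local diffeomorphism at $\gamma$. So $\Gamma$ is discrete, hence finite.

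The class $\delta[D_x]\in\Ho_k(F_k,F_{k-1})$ is represented by the oriented sphere $\Sigma_x$, and hence also by $\varphi_T|_{\Sigma_x}$. It is therefore the image of the fundamental class under
$$
  \Ho_k(\Sigma_x)\to\Ho_k(\Sigma_x,\Sigma_x\setminus\Gamma)
  \xrightarrow{(\varphi_T)_*}\Ho_k(U_k,F_{k-1})\xrightarrow{\ \iota_*\ }\Ho_k(F_k,F_{k-1}).
$$
The first arrow gives the sum of the local orientation classes at the points of $\Gamma$. By~\eqref{eq:excision} the class at $\gamma$ is sent to $[D_y]$ times the local degree of $q_y\circ\varphi_T|_{\Sigma_x}$, where $y=\omega(\gamma)$. For large $T$ this degree is $n_{u^\gamma}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:cell}]
We use the cellular homology theorem~\cite[V.1]{Dold}: if a filtration $\emptyset=F_{-1}\subset\dots\subset F_m=X$ of a topological space satisfies $\Ho_j(F_k,F_{k-1})=0$ for $j\ne k$, then the groups $\Ho_k(F_k,F_{k-1})$ and the connecting homomorphisms form a chain complex with homology $\Ho_*(X)$. By propositions~\ref{prop:cellular} and~\ref{prop:boundary} this applies, the sums in~\eqref{eq:complex} are finite, and $\langle x\rangle\mapsto[D_x]$ is an isomorphism from $(\CM^a_*,\p)$ onto that complex.
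\end{proof}

\subsection{Independence of the choices}

\begin{proof}[Proof of proposition~\ref{prop:sublevel}]
As in~\cite[sec.~6.2]{W10} we interleave sublevel sets. Write $\Ss=\Ss_V$ and $\Ss'=\Ss_{V+v}=\Ss-v$. A critical point of $\Ss'$ with $\Ss'\le a+2\eps$ has $\Ss\le a+3\eps$ by (A1), so it is a critical point of $\Ss$ by (A2). Near every critical point of $\Ss$ the two functionals agree. Thus up to level $a+2\eps$ they have the same critical points, with the same values and Hessians. In particular neither has a critical value in $[a-\eps,a+2\eps]$.

Let $b\le c$ lie in this interval. By lemma~\ref{le:limits} the sets $\varphi_T^{-1}\{\Ss<b\}$ form an increasing open cover of $\{\Ss\le c\}$. So the semiflow pushes every relative cycle of $(\{\Ss\le c\},\{\Ss\le b\})$ into $\{\Ss\le b\}$. Hence the inclusion $\{\Ss\le b\}\subset\{\Ss\le c\}$ induces an isomorphism in homology. The same holds for $\Ss'$, using its own semiflow. Now (A1) gives inclusions
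$$
  \{\Ss\le a-\eps\}\subset\{\Ss'\le a\}\subset\{\Ss\le a+\eps\}\subset\{\Ss'\le a+2\eps\}.
$$
The composition of any two consecutive ones induces an isomorphism, so the middle one does too. Thus $\Ho_*(\{\Ss'\le a\})\cong\Ho_*(\{\Ss\le a+\eps\})\cong\Ho_*(\{\Ss\le a\})$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By proposition~\ref{prop:sublevel} and regularity of $v$, theorem~\ref{thm:cell} applies to $\Vv=V+v$. So $\p=\p(V,a,\nu,v)$ is well defined, $\p\circ\p=0$, and
$$
  \ker\p/\im\p\;\cong\;\Ho_*(\{\Ss_{V+v}\le a\})\;\cong\;\Ho_*(\{\Ss_V\le a\}).
$$
The last group involves neither $\nu$ nor $v$.
\end{proof}

\end{document}
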